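# Beating Nash without Finding It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Super-Nash performance requires that each player be guaranteed a Nash equilibrium payoff against the profitable deviations of the other. I ask whether meeting this benchmark requires finding an equilibrium. In one-shot games it does. In repeated two-player games, an estimate of the payoffs of some equilibrium suffices, and I prove that in the black-box model such estimates do not help to find equilibria. The reason is general. Questions that always have a certified answer, and have few possible answers, can be eliminated at polynomial cost from any deterministic query algorithm for a checkable search problem. There is even an oracle relative to which one bit of a solution to every total NP search problem is computable in polynomial time, while PPAD remains hard. Relative to it, equilibrium payoffs are easy to approximate and equilibria are hard to find.

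## 1. Introduction

In two-player zero-sum games, artificial intelligence has a clear target, the value of the game, and linear programming reaches it efficiently. Ismail (2025) proposes a target for all other games. A profile achieves *super-Nash performance* if each player is guaranteed at least a Nash equilibrium payoff when the others make profitable deviations. He shows that his solution concept, optimin, can always meet this benchmark, and leaves open whether it is easier to compute than equilibrium. Finding an equilibrium is PPAD-complete (Daskalakis, Goldberg and Papadimitriou, 2009; Chen, Deng and Teng, 2009), but the benchmark refers only to equilibrium *payoffs*. Can one beat Nash without finding it?

In this paper I show that the answer depends on whether the game is repeated. In a one-shot game, even a very coarse approximation of super-Nash performance is as hard as equilibrium (Proposition 1). When a two-player game is repeated, it is enough to know the rounded payoffs of some equilibrium, and some information of this kind is necessary (Theorem 4).

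This leads to a basic question about equilibrium computation. Suppose an adviser tells us the approximate payoffs of some equilibrium in any game we construct, as often as we like. Can we then find an equilibrium? For NP-complete problems the analogous answer is yes, since search reduces to decision. My main results show that here the answer is no, for all black-box methods.

- Such advice can be eliminated at polynomial cost from every deterministic query algorithm for every checkable search problem (Theorem 1).
- There is an oracle relative to which the advice is available in polynomial time and PPAD is still hard (Theorem 2). It also separates the hypotheses Q and Q′ of Fenner, Fortnow, Naik and Rogers (2003).
- For End-of-Line, the problem that defines PPAD, randomization does not help either. An adviser who reveals all but $\omega(\log n)$ bits of an $n$-bit solution on each call is useless, whereas all but $O(\log n)$ bits suffice (Theorem 3).

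These separations are unconditional in the query model and relative to an oracle. I do not prove an unrelativized separation, which would imply $\mathrm{P}\neq\mathrm{NP}$.

## 2. Performance, search, and advice

In this section, I define the computational problems and the model of advice, and then illustrate the difficulty.

### 2.1 Setup

Let $\Gamma$ be a finite two-player game with rational payoffs in $[0,1]$. For a mixed profile $p$ and $j\ne i$, let $B_j(p)$ consist of $p_j$ and all strategies that earn $j$ strictly more against $p_i$. Following Ismail (2025), the *performance* of player $i$ is
$$\pi_i(p)=\inf_{p_j'\in B_j(p)}u_i(p_i,p'_j).$$
The same definition applies to $\Gamma^T$, the $T$-fold repetition of $\Gamma$ with observed actions, mixed strategies and average payoffs.

**Definition 1.** A profile of $\Gamma$ or of $\Gamma^T$ is *$\varepsilon$-super-Nash* if there is a Nash equilibrium $q$ of $\Gamma$ such that each player $i$ has performance at least $u_i(q)-\varepsilon$.

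The benchmark in $\Gamma^T$ is thus the repetition of a one-shot equilibrium, as in Ismail's applications to the prisoner's dilemma and to public goods.

A *plan* is a repeated-game profile of one of two forms. The first is a pair of mixed actions played in every round. The second is a cycle of pure action profiles, together with a mixed action for each player, to which she switches forever once the other leaves the cycle. The problem **Repeated** is: given $\Gamma$ and an integer $1/\varepsilon$ in unary, find a plan that is $\varepsilon$-super-Nash in $\Gamma^T$ for every $T\ge 1000/\varepsilon^3$.

For the query model, fix finitely many variables with finite domains. An *input* assigns a value to every variable, and a *piece* assigns values to some of them. Two pieces are *compatible* if they agree wherever both are defined. A *search problem* is a list of pieces, called *solutions*, and the task is to read one that the input contains. Any problem whose answers can be checked with a few reads has this form.

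**Definition 2 (End-of-Line).** The vertices are $0,\dots,N-1$. The variables are $S(u)$ for every $u$ and $P(v)$ for $v\ne0$, each equal to a vertex or to $\bot$. There is an edge $u\to v$ if $S(u)=v$ and $P(v)=u$. Vertex $0$ is an *end* if it has no outgoing edge. Any other vertex is an end if its in-degree and out-degree differ. A solution is a piece of at most four variables showing that some vertex is an end.

Every input has an end. When $N=2^n$ and $S,P$ are given by circuits, finding an end is the problem that defines PPAD (Papadimitriou, 1994). In the problem **Label**, we are also given a circuit that assigns each vertex one of $K$ labels, with $K$ in unary, and we must output the label of some end. **Bit** is the case $K=2$.

**Definition 3 (Advice).** A *question* of width $d$ with $K$ labels is a family of pieces, called *certificates*, such that every input contains at least one of them. Each certificate has at most $d$ variables and carries one of $K$ labels. A label is *valid* for an input if the input contains a certificate with that label. An *adviser* assigns a valid label to every question.

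An algorithm of *cost* $k$ is a decision tree of depth at most $k$, in which each step reads a variable or asks a question. It *solves* a search problem if, for every input and every adviser, the values that it reads include a solution.

A *black-box reduction* from End-of-Line to Label may evaluate $S$ and $P$ and use them as gates in the circuits it builds, but may not inspect them. Each of its calls is a question whose width and number of labels are polynomial in $n$. This is the usual framework for separating total search problems (Beame et al., 1998).

#### Illustrative example

Suppose the ends are $011$, $101$ and $110$, and we ask for each of the three bits of some end. The adviser may truthfully answer $1$ each time, although $111$ is not an end.

Having learned that some end begins with $1$, we might ask whether such an end continues with $0$ or with $1$. But this is not a question in the sense of Definition 3, because on other inputs it has no answer. Likewise, any game we construct has an equilibrium whatever we have been told before, and the adviser may use a different one each time.

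#### Informal discussion

Questions can be exponentially hard to answer. On an input consisting of one long path, the parity of its end cannot be determined with fewer than about $N/2$ reads. Advice therefore cannot be eliminated by computing it. The simulation below instead gives answers that may be false, and chooses them so that on some *other* input they are all true.

## 3. Results

In this section, I prove the elimination theorem, construct the oracle, and treat randomized algorithms.

### 3.1 The elimination of advice

I state the theorem in a form that allows constraints on the input, because the oracle construction needs them. Suppose that some inputs are *admissible* and some pieces are *closed*, and that the following hold.

**(C1)** Any collection of pairwise compatible closed pieces is contained in one admissible input.

**(C2)** For every admissible input $\omega$ and variable $v$, there is a closed piece contained in $\omega$ that includes $v$ and has at most $d$ variables.

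In this setting certificates must be closed, and "every input" means every admissible input. The model of Section 2 is the case in which all inputs are admissible and all pieces are closed.

**Theorem 1 (Elimination).** *Suppose a deterministic algorithm of cost $k$, asking questions of width $d$ with $K$ labels, solves a search problem. Then an algorithm that asks no questions solves it with at most $Kk^3d^3$ reads.*

*Proof.* The strategy is to answer each question with a label that could be made valid in many different ways, and then to make all the answers valid together. Let $\omega$ be the input, and set $F=k^2d$.

*Step 1: answering one question.* Start with an empty set $R$ of variables read. Call a certificate *live* if it agrees with $\omega$ on $R$. Repeat the following round.

1. If a live certificate has all its variables in $R$, return its label.
2. Otherwise, choose a maximal collection of live certificates whose variables outside $R$ form pairwise disjoint sets. If it has at least $KF$ members, return a label carried by $F$ of them.
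3. Otherwise, read all variables of its members and add them to $R$.

Ties are broken by a fixed rule, so the label depends only on $\omega$ and the question. By maximality, each execution of line 3 reads a new variable of every live certificate. Some certificate is contained in $\omega$ and stays live throughout. Hence line 3 is executed at most $d$ times, and at most $KFd^2$ variables are read.

The returned label has the following property.

> (∗) There is a list of $F$ certificates with this label such that, at each variable, at most one member of the list disagrees with $\omega$.

In line 2 this follows from disjointness. In line 1, take $F$ copies of the same certificate.

*Step 2: the simulation.* Run the given algorithm, answering its reads from $\omega$ and its questions by Step 1. This takes at most $k\cdot KFd^2=Kk^3d^3$ reads.

*Step 3: correctness.* For each variable read by the simulated algorithm, take a closed piece of $\omega$ as in (C2). For each distinct question it asked, choose a certificate uniformly and independently from the list in (∗).

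Fix one of these questions. The other chosen pieces cover at most $(k-1)d$ variables and are independent of its certificate. By (∗), the probability that this certificate disagrees with $\omega$ at one of those variables is at most $(k-1)d/F<1/k$. There are at most $k$ questions, so for some choice this happens to none of them.

For that choice, any two pieces that share a variable both agree with $\omega$ there. By (C1), all the pieces lie in one admissible input $\omega^*$. On $\omega^*$, every simulated read is correct and every simulated answer is valid. The simulated run is therefore a genuine run on $\omega^*$ with some adviser, and the values it reads include a solution. These values were read from $\omega$. ∎

I will combine the theorem with a standard lower bound.

**Lemma 1.** *A deterministic algorithm that solves End-of-Line without questions needs at least $N-1$ reads.*

*Proof.* Maintain a path from $0$. When a variable of an untouched vertex is read, declare that vertex isolated. When $S$ is read at the last vertex of the path, extend the path to an untouched vertex. Each read touches at most one new vertex, so after $N-2$ reads some vertex is untouched.

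The answers are then consistent with two inputs: one in which the path stops, and one in which it takes one more step. With all other vertices isolated, each of these inputs has a single end, and the two ends differ. No solution has been read. ∎

Thus any deterministic algorithm for End-of-Line with advice satisfies $Kk^3d^3\ge N-1$.

### 3.2 Easy payoffs and hard equilibria

Theorem 1 leaves one possibility open. If advice could be computed efficiently, the program computing it could be used *inside* later questions. The next theorem shows that this does not help either.

A *few-valued problem* is given by a machine $V$ with a polynomial time bound $t=t(|z|)$. On an instance $z$ and a candidate witness, $V$ either rejects or outputs a label smaller than $t$. The task is to output a label produced by some witness. The problem is *total* if every instance has a witness that is not rejected. Label is such a problem, and so is computing one bit of a solution to any total NP search problem.

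**Theorem 2 (Separation).** *There is an oracle relative to which every total few-valued problem is solvable in polynomial time, but $\mathrm{PPAD}\not\subseteq\mathrm{FP}$.*

*Proof.* The strategy is to store valid labels in the oracle, and to defeat each algorithm for End-of-Line by eliminating the stored labels one layer at a time.

An oracle assigns to each string $w$ an integer below $2^{|w|}$. It can be encoded as a set of strings with polynomial overhead. The strings $0bu$, with $b\in\{0,1\}$ and $u\in\{0,1\}^n$, store the tables $S$ and $P$ of an End-of-Line input with $N=2^n$. Values of at least $N$ stand for $\bot$. Given $1^n$, finding an end of this input is a problem in PPAD relative to the oracle.

Enumerate the clocked oracle machines $V_i$ for few-valued problems, with time bounds $t_i$. Let $\langle i,z\rangle$ be a code for the pair $(i,z)$ that begins with $1$, has length at least $\max\{4,t_i(|z|)^2\}$, and is computable in polynomial time for fixed $i$. On $z$, the machine $V_i$ makes at most $|\langle i,z\rangle|^{1/2}$ queries, each of at most that length.

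*Step 1: conditions.* A *condition* fixes the oracle up to some length and declares finitely many indices *active*. An *extension* fixes the oracle up to some length at least as large, and agrees with the condition. For each active $i$, it must give every newly fixed string $\langle i,z\rangle$ a label that $V_i$ produces on $z$. I maintain the following invariant.

> (I) For each active $i$, each $z$, and each extension long enough to answer the queries of $V_i$ on $z$, some witness is not rejected.

Under (I), any extension can be continued to any length, by filling in strings in order of length. Start with the empty condition, and alternate between the following two kinds of stage.

*Step 2: the stage for $V_i$.* If some extension makes $V_i$ reject all witnesses for some $z$, adopt it. Otherwise, activate $i$. The invariant is preserved, because an extension of a later condition is also an extension of every earlier one.

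If $V_i$ is total relative to the final oracle, then it was activated. For all but finitely many $z$, a single query to $\langle i,z\rangle$ then solves its problem.

*Step 3: the stage for a polynomial-time oracle algorithm $A$.* Choose a constant $J\ge1$ such that $A$ runs in time $m=n^{2^J}$ on $1^n$ for all large $n$. Take $n$ large, and extend the condition to length $n$. Introduce variables in layers.

- Layer $0$ consists of the strings that store the End-of-Line input with $N=2^n$.
- For $1\le j\le J$, layer $j$ consists of the strings $\langle i,z\rangle$ with $i$ active and length in $(n^{2^{j-1}},n^{2^j}]$.

Set all other strings with length in $(n,m]$ to $0$. The computations that determine the valid labels of a variable in layer $j$ query only fixed strings and variables in lower layers.

Call an assignment to layers $0,\dots,j$ *admissible* if each variable above layer $0$ holds a valid label. Call a piece *closed* if, whenever it assigns a label to some $\langle i,z\rangle$, it also contains the answers to all variable queries of some computation of $V_i$ on $z$ that outputs this label.

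Property (C1) holds. A union of compatible closed pieces is closed. Complete it arbitrarily in layer $0$, and then fill in the remaining variables in order of length, using (I). The labels already assigned remain valid because the union is closed.

Property (C2) holds with $d=2m$. By induction on length, a variable of length $\mu$ in an admissible assignment lies in a closed piece of it with at most $2\mu-1$ variables. This is clear in layer $0$. In higher layers it follows from
$$1+\sqrt\mu\,(2\sqrt\mu-1)\le2\mu-1\qquad(\mu\ge4).$$

Suppose that $A$ outputs an end on every admissible assignment to layers $0,\dots,J$. Adding four reads to check its output gives an algorithm that solves End-of-Line on these assignments with $k_J=m+4$ reads.

Now let an algorithm solve End-of-Line on the admissible assignments to layers $0,\dots,j$ with $k_j$ reads, where $j\geq1$. View each read in layer $j$ as a question about the lower layers. Its certificates are the closed pieces with at most $2m$ variables that contain a non-rejecting computation, labelled by the output of that computation. By (I) and the size bound above, every admissible assignment to the lower layers contains a certificate.

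Variables in layer $j$ do not constrain one another, so the answers of any adviser form an admissible layer $j$. Solutions involve only layer $0$. Theorem 1 therefore gives an algorithm for layers $0,\dots,j-1$ with
$$k_{j-1}\le m\,k_j^3\,(2m)^3$$
reads. Since $J$ does not depend on $n$, the number $k_0$ is polynomial in $n$. This contradicts Lemma 1 for large $n$.

Hence $A$ fails on some admissible assignment. Adopt it as the next condition. The union of all the conditions is the required oracle. ∎

**Remark 1.** The proof uses only that End-of-Line is total, is checkable with few reads, and needs superpolynomially many reads. It applies equally to the problems that define PLS and CLS.

**Remark 2.** Relative to this oracle, take any class of two-player games in which approximate equilibria have short descriptions that can be checked, and their payoffs evaluated, in polynomial time. Rounded equilibrium payoffs form a total few-valued problem, so they are easy to compute.

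Equilibria themselves are hard in some such class. The black-box reduction of Chen and Deng (2009) turns End-of-Line into the search for an approximate fixed point of a map $f$ of the unit square. Approximate pure equilibria of the game with payoffs $-|a-b|^2$ and $-|b-f(a)|^2$ yield such points.

### 3.3 Randomized algorithms

The input $\omega^*$ in the proof of Theorem 1 depends on the run, so that proof does not cover randomized algorithms. These matter, since random hashing is the natural way to try to isolate one solution. The next proof builds an adviser whose answers hide every individual solution.

**Theorem 3 (Randomized lower bound).** *Suppose a randomized algorithm of cost $k$, asking questions of width $d$ with $K$ labels, reads a solution of End-of-Line with probability at least $1/2$ for every input and every adviser. Then $N=O(Kk^4d)$.*

*Proof.* Put $M=8Kk^2$. We may assume that $M<N-1$ and that no question is repeated.

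Let $\xi$ be a uniformly random path that starts at $0$ and visits all the vertices. Delete $M$ distinct random edges, setting the two variables of each to $\bot$, and call the resulting input $x$. A *sink* is a vertex $z$ with $S(z)=\bot$. Given $x$, the path $\xi$ joins the $M$ segments that do not contain $0$ in a uniformly random order. Thus

> (U) given $x$, the last vertex of $\xi$ is uniform among $M$ sinks of $x$.

*Step 1: the adviser.* For a question $q$, let $W(q,x)$ be the set of pairs $(z,b)$ with the following property: $z$ is a sink, and $x$ contains a certificate with label $b$ in which no variable other than $S(z)$ has value $\bot$. Let $s_b(q,x)$ count the pairs with label $b$. Independently for each question, draw the answer $b$ with probability
$$\frac{s_b(q,x)+k}{|W(q,x)|+Kk}.$$
Replacing the invalid draws by valid labels gives a genuine adviser. I analyze the run with the uncorrected draws, which is the same until an invalid answer occurs.

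For each $q$, fix a certificate $C(q,\xi)$ contained in the uncut input $\xi$. Let $E$ be the event that the run reads a variable of a deleted edge, or asks some $q$ for which $C(q,\xi)$ includes such a variable.

*Step 2: $E$ is unlikely.* Fix $\xi$, the algorithm's coins, and the first $M-1$ deletions. Call the input after these deletions $x^-$. The last deleted edge $e$ is uniform among $N-M$ edges.

For each pair in $W(q,x^-)$, choose one certificate that witnesses it. An edge is *heavy* for $q$ if more than $|W(q,x^-)|/(2k)$ of these witnesses include one of its variables. At most $2kd$ edges are heavy.

Say that a read *names* the edge whose variable it reads. Say that a question $q$ names its heavy edges and the edges that meet $C(q,\xi)$. A run names at most $3k^2d$ edges.

A witness in $x$ for a sink other than the tail of $e$ avoids the variables of $e$, so it is also a witness in $x^-$. Conversely, a witness in $x^-$ that avoids $e$ remains one in $x$. If $e$ is not heavy, it follows that
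$$s_b(q,x)\le s_b(q,x^-)+1,\qquad |W(q,x)|\ge\Big(1-\frac1{2k}\Big)|W(q,x^-)|.$$
Consequently, the probability under $x$ of a history that has not yet named $e$ is at most
$$\Big(1+\frac1k\Big)^k\Big(1-\frac1{2k}\Big)^{-k}<6$$
times its probability under $x^-$.

Sum over the histories after which $e$ is named for the first time. The probability that the run on $x$ names $e$ is then at most six times the probability that the run on $x^-$ does. The latter run does not depend on $e$. Averaging over $e$, and using the symmetry of the $M$ deletions,
$$\theta:=\Pr[E]\le\frac{18Mk^2d}{N-M}.$$

*Step 3: the algorithm fails.* The run depends on $\xi$ only through $x$, so (U) also holds given the run.

First, every solution in $x$ includes a value $\bot$. The first $\bot$ that is read belongs to a deleted edge unless it is $S$ at the last vertex of $\xi$. By (U), this exception has conditional probability at most $1/M\le1/2$. So the run reads a solution with probability at most $2\theta$.

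Second, suppose the run asks a question with $|W(q,x)|<M/2$, and consider the first such $q$. By (U), with conditional probability at least $1/2$, the last vertex of $\xi$ occurs in no pair of $W(q,x)$. In that case $C(q,\xi)$ must meet a deleted edge, since otherwise it would witness such a pair. So a question of this kind is asked with probability at most $2\theta$.

Third, an answer $b$ is valid whenever $s_b>0$. A question with $|W(q,x)|\ge M/2$ therefore receives an invalid answer with probability at most $2Kk/M$. Over all $k$ steps, this contributes at most $1/4$.

The success probability with the genuine adviser is thus at most $4\theta+1/4$. Hence $\theta\ge1/16$, which gives $N-M\le2304\,Kk^4d$. ∎

Conversely, one question with $K$ labels can identify a block of $\lceil N/K\rceil$ vertices that contains an end. Then $O(N/K)$ reads find it. The advice is therefore useful to a polynomial-cost algorithm exactly when $N/K$ is polynomial in $n$.

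## 4. Applications: the cost of super-Nash performance

In this section, I apply these results to Ismail's benchmark.

### 4.1 One-shot games

**Proposition 1.** *For every fixed $\varepsilon\in[0,1)$, finding an $\varepsilon$-super-Nash profile of $\Gamma$ is polynomial-time equivalent to finding a Nash equilibrium.*

*Proof.* A Nash equilibrium is $0$-super-Nash. For the converse, recall that it is PPAD-hard to find a profile in which each player's regret is at most a given inverse polynomial $\delta\le1$ (Chen, Deng and Teng, 2009).

Let $H=\lceil4/(1-\varepsilon)\rceil$, and give every action a *twin*. Playing a twin has the same effect as playing the original, except that it costs its user $\delta$ and costs the opponent $H$. Twins are strictly dominated, so equilibrium payoffs remain nonnegative. Rescale the payoffs into $[0,1]$ by a shift and a division by $H+2$. In the original units, an $\varepsilon$-super-Nash profile has performance at least $-\varepsilon(H+2)>1-H$ for each player.

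If a player's regret exceeded $\delta$, the twin of a best response would be a profitable deviation, and it would leave the opponent with at most $1-H$. Both regrets are therefore at most $\delta$. Replacing twins by their originals does not increase either regret, so it gives the required profile. ∎

In particular, it is PPAD-hard to find an optimin that achieves super-Nash performance.

### 4.2 Repeated games

**Theorem 4.** *Bit reduces to Repeated, and Repeated reduces to Label. Each reduction runs in polynomial time and makes one call.*

*Proof.* The first reduction is in the Appendix. For the second, the strategy is to obtain the rounded payoffs of an equilibrium and to enforce them with threats.

Put $\eta=\varepsilon/5$. Exact two-player equilibrium reduces to End-of-Line (Papadimitriou, 1994). Label each end with the payoffs of its equilibrium, rounded to multiples of $\eta$. One call gives a vector $v$ within $\eta$ of $u(q)$ in each coordinate, for some equilibrium $q$.

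Let $m_i$ be the minmax value of player $i$. By linear programming, maximize $w_1+w_2$ over the convex hull of the payoff vectors, subject to $w_i\ge\max\{m_i,v_i-\eta\}$ for both $i$. The vector $u(q)$ satisfies these constraints. The optimum $w$ therefore exists and satisfies $w_i\ge u_i(q)-2\eta$. It suffices to find a plan with performance at least $w_i-3\eta$.

*Case 1: $w_i\le m_i+3\eta$ for both players.* Let both play maximin actions in every round. Each is guaranteed $m_i$.

*Case 2: $w_1>m_1+3\eta$.* The remaining case is symmetric. Let $\gamma_j=\max u_j-m_j\in[0,1]$, and let $c$ be a pure profile that maximizes $u_2$. Write $w$ as a mixture of three pure profiles. Multiply their weights by $1-\eta$, round them down to multiples of $1/p$, where $p=3/\eta$, and give the remaining weight to $c$.

The weight moved to $c$ lies between $\eta$ and $2\eta$. The result is a cycle of length $p$ whose average payoff $w'$ satisfies
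$$w'_j\ge w_j-2\eta,\qquad w'_j-m_j\ge\eta\gamma_j\qquad(j=1,2).$$
Let the players follow this cycle, and let each hold the other to the minmax value after any departure.

Consider a deviation by $j$. Let $R$ be the random number of rounds from the first departure to the end, with $R=0$ if there is none. Measure $j$'s payoffs in excess of $m_j$. One round yields at most $\gamma_j$, and a full cycle yields at least $p\eta\gamma_j$. Hence any $R$ consecutive rounds of the cycle yield at least $(\eta R-p)\gamma_j$.

By departing, $j$ obtains at most $\gamma_j$ in the first round and at most $0$ in expectation in each later round. The expected total gain is therefore at most
$$\gamma_j\big(p+1-\eta\,\mathbb E R\big).$$
A profitable deviation thus has $\mathbb ER<(p+1)/\eta$. It costs the other player $i$ at most $\mathbb ER$ in total. So the performance of $i$ is at least
$$w'_i-\frac{p+(p+1)/\eta}{T}\ \ge\ w_i-2\eta-\frac{7}{\eta^2T}\ \ge\ w_i-3\eta$$
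whenever $T\ge1000/\varepsilon^3$. ∎

**Remark 3.** The vector $w$ is Pareto optimal, and performance never exceeds payoff. So the plan is also approximately optimin: no profile of $\Gamma^T$ raises both players' performances by more than $\varepsilon$.

**Corollary 1.**

*(i) If Repeated is PPAD-hard under reductions that make a bounded number of calls, then $\mathrm{PPAD}\subseteq\mathrm{FP}$.*

*(ii) Any polynomial-time reduction from Nash equilibrium to Repeated, with any number of calls, yields a reduction from End-of-Line to Label. No such reduction, deterministic or randomized, is black-box.*

*(iii) If Repeated is solvable in polynomial time, then so is End-of-Line on instances with a unique end.*

*Proof.* For (i), replace each call by a call to Label. Try all of the polynomially many sequences of labels, and check each resulting output. For (ii), combine Theorem 4 with Theorem 1 and Lemma 1, or with Theorem 3. For (iii), use Bit to obtain the unique end one bit at a time. ∎

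Instances with a unique end are hard under the obfuscation assumptions of Bitansky, Paneth and Rosen (2015). Under those assumptions, repetition does not make super-Nash performance tractable. In the black-box sense, however, it makes it strictly easier than equilibrium.

## 5. Relevant literature

The benchmark, the performance function and optimin are due to Ismail (2025). The plans in Theorem 4 are trigger strategies of the kind used by Radner (1980) for approximate equilibria in finite horizons. Littman and Stone (2005) compute equilibria of infinitely repeated two-player games in polynomial time. Their target is measured against minmax values, which are easy to compute, and need not dominate any one-shot equilibrium. Borgs et al. (2010) show that finding an equilibrium of a repeated game with three players is PPAD-hard.

Gilboa and Zemel (1989) prove that it is NP-hard to decide whether some equilibrium gives high payoffs. The adviser studied here may report on *any* equilibrium, which is a different task. Etessami and Yannakakis (2010) distinguish the search, decision and partial-computation versions of fixed-point problems. Biggar, Papadimitriou and Piliouras (2026) and Wang (2026) study Nash-convergent processes whose individual steps are efficient, whereas my results concern total cost. Fleming et al. (2026) show that PPAD is hard relative to a random oracle.

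The closest work is in structural complexity. Blum and Impagliazzo (1987), Tardos (1989), and Hartmanis and Hemachandra (1991) show, in effect, that a question with exactly one valid label on every input can be answered with few reads. Step 1 of Theorem 1 borrows their method of repeatedly reading a set that meets every certificate. Their conclusion fails when several labels may be valid; see Impagliazzo and Naor (1988). The new ingredients are to stop early with a possibly false answer, and to reconcile all the answers on another input.

Fenner, Fortnow, Naik and Rogers (2003) study the hypothesis Q, that every total NP search problem is easy, and its one-bit version Q′. Related conjectures are discussed by Pudlák (2017). Theorem 2 gives an oracle where Q′ holds and Q fails, and I know of no earlier one. Its framework of coding and diagonalizing is standard. The adviser in Theorem 3 draws on differential privacy (Dwork et al., 2006) and its use against adaptive queries (Dwork et al., 2015). The Appendix adapts the averaging and matching-pennies devices of Daskalakis, Goldberg and Papadimitriou (2009).

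In conclusion, evaluating an equilibrium and finding one are different tasks in the black-box model, and super-Nash performance in repeated two-player games belongs with the first. I leave open whether Repeated is equivalent to Bit or to Label, and whether the oracle of Theorem 2 can also defeat randomized algorithms.

## Appendix

### Pure-Circuit

I use the following theorem of Deligkas, Fearnley, Hollender and Melissourgos (2022). A *Pure-Circuit* instance has nodes taking values in $\{0,1,\bot\}$, and each node is the output of exactly one gate. There are two kinds of gate.

- A NOR gate outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding an assignment that satisfies all gates is PPAD-complete.

### Proof that Bit reduces to Repeated

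The strategy is to express a valid label as one coordinate of an approximate fixed point. I then build a game whose equilibria are nearly efficient and divide the surplus according to that coordinate.

By the cited theorem, an instance of Bit yields a Pure-Circuit instance with $r$ nodes. It also yields a polynomial-size Boolean circuit $D$, made of NOR gates, that maps every satisfying assignment to a valid label.

*Step 1: a system of equations.* Let $\rho_{s,t}$ equal $0$ below $s$, equal $1$ above $t$, and be linear in between. Give each node $v$ a variable $a_v\in[0,1]$. The output of a NOR gate with inputs $u,v$ is set to
$$1-\rho_{1/4,3/4}(\max\{a_u,a_v\}).$$
The outputs of a PURIFY gate with input $u$ are set to $\rho_{1/4,1/2}(a_u)$ and $\rho_{1/2,3/4}(a_u)$.

Let $L$ be a power of two with $16r\le L<32r$. Put $\delta=1/(16L)$ and $\tau_h=1/8+h/(8L)$ for $0\le h\le L$. For each $h\ge1$ and each node $v$, add two variables set to
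$$1-\rho_{\tau_{h-1},\tau_h}(a_v)\quad\text{and}\quad1-\rho_{\tau_{h-1},\tau_h}(1-a_v).$$
For each $h$, feed these variables into a separate copy of $D$, using the NOR equation above. Average the $L$ outputs through a binary tree of equations $(a+a')/2$, and call the root variable $a_o$.

The whole system has the form $a_i=g_i(a_{\ell(i)},a_{\ell'(i)})$ for $i=1,\dots,n$. Each $g_i$ has Lipschitz constant at most $\Lambda=8L$ in the maximum norm.

Suppose all equations hold within $\delta$. Call $h$ *good* if no $\min\{a_v,1-a_v\}$ lies in $(\tau_{h-1},\tau_h)$. At most $r\le L/16$ indices are not good.

For a good $h$, read node $v$ as $0$ if $a_v\le\tau_{h-1}$, as $1$ if $a_v\ge1-\tau_{h-1}$, and as $\bot$ otherwise. Since $\delta\le\tau_{h-1}\le1/4$, this assignment satisfies all gates. The two added variables are within $\delta$ of the indicators of the values $0$ and $1$. So copy $h$ of $D$ outputs a valid label, within $\delta$.

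If label $1$ is not valid, then $a_o\le1/16+\delta(1+\log_2L)\le1/8$. Symmetrically, if label $0$ is not valid, then $a_o\ge7/8$. Thus
$$a_o>1/8\ \Rightarrow\ 1\text{ is valid},\qquad a_o<7/8\ \Rightarrow\ 0\text{ is valid}.\tag{A.1}$$

*Step 2: the game.* Let $G$ be the least integer with $\kappa:=(\Lambda+1)/G\le\min\{\delta,10^{-3}\}$, and put $H=10^5n$. Player 1 chooses $(i,a,a',\alpha)$, and player 2 chooses $(j,b,\beta)$. Here $i,j\in\{1,\dots,n\}$, and the other coordinates lie in $\{0,1/G,\dots,1\}$. Writing $[\cdot]$ for an indicator, the payoffs are
$$U_1=H\big([i=j]-\tfrac1n\big)+\beta-4\Big((\alpha-\beta)^2+[j=\ell(i)](a-b)^2+[j=\ell'(i)](a'-b)^2\Big),$$
$$U_2=-H\big([i=j]-\tfrac1n\big)+1-\alpha-[i=j]\big(b-g_i(a,a')\big)^2-[i=o]\big(\beta-g_i(a,a')\big)^2.$$
The game has polynomial size, and every outcome satisfies
$$U_1+U_2\le1+(\beta-\alpha)-4(\beta-\alpha)^2\le17/16.\tag{A.2}$$

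*Step 3: its equilibria.* Fix an equilibrium $q$, and let $x$ and $y$ be the distributions of $i$ and $j$. The terms without $H$ vary by at most $13$. Hence $x_i>0$ implies $y_i\ge\max y-13/H>0$, and $y_j>0$ implies $x_j\le\min x+13/H$.

If $\min x=0$, these implications give $x_i\le13/H<1/n$ for every $i$, which is impossible. So $x$, and hence $y$, has full support, and all their coordinates are within $13/H$ of $1/n$. The expected $H$-term then has absolute value
$$H\Big|\sum_i\big(x_i-\tfrac1n\big)\big(y_i-\tfrac1n\big)\Big|\le169n/H<0.002.$$

Let $\bar b_j=\mathbb E[b\mid j]$. The penalties are separable and quadratic. So in every action used by player 1, the coordinates $a$, $a'$ and $\alpha$ are grid points nearest to $\bar b_{\ell(i)}$, $\bar b_{\ell'(i)}$ and $\mathbb E\beta$, respectively. In every action used by player 2, $b$ is nearest to $\mathbb E[g_j(a,a')\mid i=j]$, and $\beta$ is nearest to $\mathbb E[g_o(a,a')\mid i=o]$.

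It follows that every $b$ used with index $j$ is within $\kappa/2$ of $g_j(\bar b_{\ell(j)},\bar b_{\ell'(j)})$. So $\bar b$ satisfies the system within $\delta$, and (A.1) applies to $\bar b_o$.

It also follows that every $\beta$ used is within $\kappa$ of $\bar b_o$, and every $\alpha$ used is within $2\kappa$ of it. Every difference that is squared and charged in equilibrium is at most $3\kappa$ in absolute value. Therefore
$$U_1(q)\ge\bar b_o-0.01,\qquad U_2(q)\ge1-\bar b_o-0.01.\tag{A.3}$$

*Step 4: reading the label.* Rescale the payoffs into $[0,1]$ by a shift and a division by $2H+24$. Call Repeated with $1/\varepsilon=100(2H+24)$. Let $w$ be the long-run average payoff of the returned plan, in the original units.

Performance never exceeds payoff, so $w_i\ge U_i(q)-0.01$ for both players and some equilibrium $q$. By (A.2) and (A.3),
$$\bar b_o-0.02\le w_1\le\bar b_o+1/16+0.02.$$
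Output $1$ if $w_1\ge1/2$, and $0$ otherwise. By (A.1), this label is valid. ∎
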